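\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Gevrey order and failure of summability for the normal form of a
perturbed quasi-homogeneous Hamiltonian vector field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} {\footnotesize Let $X_0$ be the Hamiltonian field of a
quasi-homogeneous isolated singularity $h$. E.~Paul reduced its perturbations
with fixed separatrices to a formal normal form $X_0+\sum d_i(h)a_iR$, and
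expected this form to be $k$-summable when the perturbation is analytic. We
prove that it is always Gevrey of order $1/k$, where $k$ is read off the
holonomy, and that this order is attained for every $h$ which is not a Morse
function. We prove $k$-summability when the leading term is logarithmic and
nondegenerate. In general the expectation is false. Every $h$ with at least
three branches has perturbations whose normal forms are summable at no level and
in no direction, and for $h=x^4+y^4$ there are normal forms which are not
multisummable.}

\bigskip\bigskip

\noindent{\Large\textbf{Introduction}}

\bigskip

Let $h(x,y)$ be a polynomial with an isolated critical point at the origin,
quasi-homogeneous of degree $\delta$ for $R=p_1x\partial_x+p_2y\partial_y$, where
$p_1,p_2$ are coprime positive integers. The field
$X_0=\delta^{-1}(h_y\partial_x-h_x\partial_y)$ has degree
$\delta_0=\delta-p_1-p_2$. Up to a unit, an analytic perturbation of $X_0$ by terms
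of higher degree which stays tangent to $h=0$ can be written
$$X=X_0+bR,\qquad b\in\C\{x,y\}\ \text{of order}>\delta_0 .$$
Fix a monomial basis $a_1,\dots,a_\mu$ of $\C\{x,y\}/(h_x,h_y)$. By the main
theorem of Paul \cite{P1}, which extends that of Loray \cite{Lo} for cusps, a
formal \emph{fibred} map $(U^{p_1}x,U^{p_2}y)$, $U(0)=1$, conjugates the foliation
of $X$ to that of a \emph{prenormal form}
$$X_0+\sum_{i=1}^\mu d_i(h)a_iR,\qquad d_i\in\C[[h]],$$
and one nonzero $d_i$ can be made rational. We call \emph{normal form} any
prenormal form with at least one nonzero convergent coefficient.

We leave aside the case where all $d_i$ vanish. The \emph{leading term} $P$ is the
quasi-homogeneous component of lowest degree of $\sum d_i(h)a_i$, and the
\emph{level} is $k=\deg P-\delta_0\geq1$. Both depend only on $X$. Geometrically,
$k$ is the least order of tangency to the identity of the holonomy along the loops
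of the Milnor fibre. Gevrey orders and summability will refer to the variable
$t=h^{1/\delta}$, which counts the degree. Two questions arise.

\medskip
i) \textit{Growth:} how fast can these series diverge?

\medskip
ii) \textit{Summability:} are they summable at some level? A positive answer is
expected in \cite{P1}, and is posed as an open problem in \cite[\S5]{P2}.

\medskip
The closest earlier result is that of Canalis-Durand and Sch\"afke \cite{CS}: for
$h=y^2-x^3$ and generic perturbations, the normal form and the conjugacy are
divergent and $1$-summable. Lombardi and Stolovitch \cite{LS} obtained Gevrey
estimates in any dimension, for another normal form and under hypotheses on the
homological operator. Str\'o\.zyna and \.Zo\l\k{a}dek \cite{SZ} studied the divergence of
other normal forms of nilpotent fields. Our first result needs no hypothesis on
$h$ or on $X$.

\bigskip
{\bf Theorem 1.} \textit{Every normal form of $X$, and every fibred conjugacy to
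it, is Gevrey of order $1/k$: the components of degree $n$ of $\sum d_i(h)a_i$ and
of $U$ are bounded by $c^{n+1}n!^{1/k}$ on a fixed neighbourhood of $0$.}

\textit{For every $h$ with $\mu\geq2$ there are infinitely many $k$ for which the
exponent $1/k$ cannot be lowered in the estimate of the normal form. For
$h=y^p-x^q$ with $p,q$ coprime, it is exact for a generic perturbation of level $1$.}

\bigskip
Here ``generic'' is meant in the sense of Baire, with $P$ fixed (see the
Notations). When $\delta$ divides $k$ we have $P=h^{k/\delta}P_0$ with
$\deg P_0=\delta_0$, and $P_0$ defines a logarithmic form on the Milnor fibre. Call
$X$ \emph{invariant} if all degrees occurring in $b$ are congruent to $\delta_0$
modulo $\delta$.

\bigskip
{\bf Theorem 2.} \textit{Suppose that $\delta$ divides $k$ and that}

\textit{(a) $P_0$ is prime to $h$;}

\textit{(b) either $X$ is invariant, or the only linear combinations of the $a_i$
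in the ideal $(h-1,P_0)$ of $\C[x,y]$ are the constant multiples of $P_0$.}

\noindent\textit{Then the normal forms of $X$ and the fibred conjugacies to them
are $k$-summable.}

\bigskip
For homogeneous $h$, both conditions hold for generic $P_0$. Nevertheless the
answer to question ii) is negative, whatever the level and the direction.

\bigskip
{\bf Theorem 3.} \textit{Let $h$ have at least three branches. There is an analytic
perturbation $X$ with the following property: there is no $\kappa>0$, no direction
$\theta$ and no prenormal form of $X$ whose coefficients are all $\kappa$-summable
in the direction $\theta$.}

\textit{For $h=xy(x+y)$ and the basis $1,x,y,xy$, a generic perturbation of level
$1$ has this property.}

\bigskip
The obstruction comes from two distinct levels, so one might hope to save the
statement by multisummability. This fails too.

\bigskip
{\bf Theorem 4.} \textit{Let $h=x^4+y^4$, and let $c^2$ be purely imaginary and of
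large modulus. For generic $f$ of order at least $7$, the normal form of
$X_0+(ch+4x^2y^2+f)R$ in which the coefficient of $x^2y^2$ is constant has
infinitely many singular directions. It is not multisummable.}

\bigskip
As in \cite{CS}, we solve the conjugacy equation in the Borel plane and locate the
singularities by means of exponential periods. The explicit computations available
for the cusp are replaced by a Fredholm family on the Milnor fibre and, for
Theorem 2, by the maximum principle. The passage from a first or second variation
to generic perturbations follows an idea of Ilyashenko and P\'erez-Marco (see
\cite{PM}). Theorem 3 uses a sectorial version of a fact due to Martinet and Ramis
\cite{MR}: half of the moduli of the holonomy of a saddle-node with analytic centre
manifold vanish. Compare also the nonlinear Riemann--Hilbert problem \cite{Il}.

\tableofcontents

\bigskip\bigskip

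\noindent{\Large\textbf{Notations}}

\begin{itemize}
\item Degrees and orders are quasi-homogeneous, and
$t\cdot(x,y)=(t^{p_1}x,t^{p_2}y)$.
\item $C=\{h=1\}$ is the Milnor fibre. The points added in its smooth
compactification $\overline C$ are the \emph{punctures}. The group $G$ of
$\delta$-th roots of unity acts on $C$.
\item $\cP_n$ is the space of restrictions to $C$ of quasi-homogeneous polynomials
of degree $n$.
\item $\cB_N$ is the Banach space of bounded holomorphic functions of order at
least $\delta_0+N$ on a fixed bidisc. Its subspace $\cB_N^G$ consists of those in
which all degrees are congruent to $\delta_0$ modulo $\delta$.
\item Once $P$ is fixed, $X_f=X_0+(P+f)R$. A property is \emph{generic} if it
holds for $f$ outside a meagre subset of $\cB_{k+1}$, or of the space indicated.
\end{itemize}

\section{Gevrey series and summable series}

We refer to \cite{Ba,LR}. For a series $f=\sum f_nt^n$ with coefficients in a
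Banach space and $\kappa>0$, put
$B_\kappa f(\xi)=\sum_{n\geq1}f_n\xi^n/\Gamma(n/\kappa)$.

\begin{defi}
The series $f$ is \emph{Gevrey of order $1/\kappa$} if $B_\kappa f$ converges. It is
\emph{$\kappa$-summable in the direction $\theta$} if moreover $B_\kappa f$ extends
to an infinite sector around $\arg\xi=\theta$, with a bound $ce^{c|\xi|^\kappa}$. It
is \emph{multisummable in the direction $\theta$} if, after a ramification of $t$,
it is a finite sum of series which are $\kappa_j$-summable in that direction. When
no direction is named, the property is required in all but finitely many
directions.
\end{defi}

A series is $\kappa$-summable in the direction $\theta$ exactly when it is the
Gevrey $1/\kappa$ asymptotic expansion of a function, its sum, on a sector bisected
by $\theta$ and of opening greater than $\pi/\kappa$. The sum is unique.

By a \emph{class} we mean the series which are Gevrey of a given order, or those
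which are $\kappa$-summable in a given direction. A class is a differential
algebra. It is stable under integration, exact division by $t$, substitution into
convergent series, composition with series tangent to the identity, and inversion
of such series. It also contains the holonomies of an equation
$dt=\sum\vartheta_i(t)\alpha_i$, where the $\alpha_i$ are holomorphic forms on a
curve and the $\vartheta_i=O(t^2)$ are in the class. Summation commutes with these
operations.

These standard facts follow from the Ramis--Sibuya theorem: bounded holomorphic
functions on sectors covering a punctured disc have a common Gevrey $1/\kappa$
expansion if and only if their differences are $O(e^{-c|t|^{-\kappa}})$ on
subsectors. For holonomies, this smallness is preserved by Gronwall's lemma. We
also need a classical Tauberian property.

\begin{lem}\label{tauber}
Let $f$ be Gevrey of order $1/k$.

i) If $f$ is $\kappa$-summable in the direction $\theta$ and $\kappa<k$, it is
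$k$-summable in that direction.

ii) If $f$ is multisummable in the direction $\theta$, then $B_kf$ continues
analytically along the ray $\arg\xi=\theta$.
\end{lem}

\begin{proof}
i) Put $\sigma=1/\kappa-1/k$. The coefficients of $B_\kappa f$ are bounded by
$c^nn^{-\sigma n}$. In the sector, its Taylor remainder of order $m$ is then at most
$c_1^mm^{-\sigma m}|\xi|^me^{c_1|\xi|^\kappa}$. To see this, sum the tail when
$2c|\xi|\leq m^\sigma$, and otherwise bound the function and its first $m$ terms
separately. The Laplace integral now gives Gevrey $1/k$ asymptotics on sectors of
opening close to $\pi/\kappa>\pi/k$.

ii) Ramification does not affect the claim. Write $f=\sum f_j$ with
$\kappa_1<\kappa_2<\cdots$, and include $k$ among the levels by adding a zero term
if necessary. If $\kappa_1<k$, then $f_1$ is Gevrey of order $1/\kappa_2$, and by i)
it can be absorbed in $f_2$. So we may assume $\kappa_1=k$. The other terms have
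entire transforms $B_kf_j$.
\end{proof}

\section{The foliation over the Milnor fibre}

The form $\eta=p_2y\,dx-p_1x\,dy$ satisfies $\eta(X_0)=1$ on $C$, so
$d\phi=X_0(\phi)\eta$. Put $\alpha_i=a_i\eta$. Let $V$ be the span of the
$\alpha_i$, and $V_n$ the span of those with $\deg a_i\equiv n+\delta_0$ modulo
$\delta$. Recall that $\deg a_i\leq2\delta_0$, the degree of the Hessian. The cokernel
of $X_0$ is free over $\C[[h]]$ with basis $a_i$ \cite[Th\'eor\`eme 4.1]{P1}. Degree
by degree, this gives
\begin{equation}\label{split}
\cP_{n+\delta_0}\,\eta=d\cP_n\oplus V_n\qquad(n\geq1).
\end{equation}
Since $H^1(C,\C)$ has dimension $\mu$ and is computed by polynomial forms, the
$\alpha_i$ form a basis of it. Since $h_x,h_y$ have degree greater than $\delta_0$,
we have $V_0=\cP_{\delta_0}\eta$. An element $\varrho\in G$ acts on
$\cP_{n+\delta_0}\eta$ by $\varrho^n$.

Each branch of $h$ corresponds to one puncture, which is fixed by $G$. Let $\sigma$
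be a small disc transverse to the branch away from $0$, with $h(\sigma(v))=v$. The
map $z\mapsto z^{-1}\cdot\sigma(z^\delta)$ is a finite covering of a punctured
neighbourhood of the puncture. It is injective if the stabilizer of $\sigma(0)$ in
$\C^*$ is trivial. For $a$ of degree $e$, quasi-homogeneity gives
\begin{equation}\label{pole}
a\eta=z^{\delta_0-e}\,c(z^\delta)\frac{dz}z ,
\end{equation}
where $c$ is holomorphic, and $c(0)=0$ if and only if $a$ vanishes on the branch. In
particular the elements of $V_0$ have at most simple poles.

Pulled back by $(t,s)\mapsto t\cdot s$, $s\in C$, the foliation of $X$ becomes
\begin{equation}\label{fol}
dt=\sum_{n\geq1}t^{n+1}\omega_n,\qquad \omega_n=b_{n+\delta_0}\eta ,
\end{equation}
where $b_j$ is the component of degree $j$ of $b$. Fibred maps become the maps
$t\mapsto t+\sum_{n\geq1} t^{n+1}u_n(s)$ with $u_n\in\cP_n$. Prenormal forms are the
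equations with all $\omega_n$ in $V$, that is,
$$dt=\sum_i\vartheta_i(t)\alpha_i,\qquad
\vartheta_i=t^{1+\deg a_i-\delta_0}d_i(t^\delta).$$
The next lemma makes precise the final reduction of \cite{P1}.

\begin{lem}\label{transfer}
A fibred conjugacy between two prenormal forms is a series $\varphi(t)$
independent of $s$. If one prenormal form of $X$ has its coefficients in a class,
then so has every normal form of $X$, and the conjugacies between the two belong to
the class.
\end{lem}

\begin{proof}
Changes of variable independent of $s$ preserve the condition $\omega_n\in V$. After
composing with one, we may suppose that the conjugacy is the identity over a point
$s_0$. A first nonzero term $t^{n+1}u_n$ would satisfy $du_n\in V$ and $u_n(s_0)=0$,
which is impossible. This proves the first claim, and $\varphi$ conjugates the
fields $\vartheta_i\partial_t$ of the two forms.

Choose $i$ so that $\vartheta_i$ is nonzero and convergent in the normal form. For
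each of the two forms, a primitive of $dt/\vartheta_i$ is $t^{-q}u(t)+\nu\log t$,
with $u$ in the class and $u(0)\neq0$. Choose the two primitives so that they
correspond under $\varphi$. The equation $u(0)v^{-q}+\nu t^q\log v=u(t)$ determines
$v=1+O(t)$ as a convergent function of $t$ and $u(t)$. In the coordinates $tv$
attached to the two forms, $\varphi$ is the identity. So $\varphi$ is in the class,
and so are the fields it transports.
\end{proof}

In particular $k$ and $P$ are well defined. We put
$$\beta=P\eta\in V_k\setminus\{0\},\qquad F=\int\beta .$$
The form $\beta$ is not exact, and the holonomy along a loop $\ell$ is
$t+(\int_\ell\beta)t^{k+1}+\cdots$. We shall follow four examples.

\bigskip
{\bf Example 1.} (The cusp.) Let $h=y^p-x^q$ with $p,q\geq2$ coprime. There is one
puncture, and the genus is $\mu/2$. The integer $\delta_0+1=(p-1)(q-1)$ is the degree
of a monomial $a$. This monomial belongs to the basis, because $h_x,h_y$ have larger
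degree. For $P$ a nonzero constant multiple of $h^ma$, the level is $1+m\delta$, and
$\beta$ has a double pole by (\ref{pole}).

\bigskip
{\bf Example 2.} (Three lines.) Let $h=xy(x+y)$, with basis $1,x,y,xy$. Level $1$
means $P=c\,xy$, $c\neq0$. On $C$, the function $v=xy$ satisfies
$(X_0v)^2=(1-4v^3)/9$. Thus $\wp(z)=-v/9$, $dz=\eta$ define a map from $C$ to a
punctured torus $(\C/\Lambda)\setminus\{0\}$, with $g_2=0$ and $g_3\neq0$. We have
$F=9c\,\zeta(z)$, where $\zeta$ is the Weierstrass function.

\bigskip
{\bf Example 3.} (The quartic.) Let $h=x^4+y^4$ and $P=ch+4x^2y^2$, so that $k=2$.
Here $v=x^2y^2$ satisfies $(X_0v)^2=4v(1-4v^2)$. Thus $\wp(z)=-4v$, $dz=\eta$ define a
map to a punctured torus with $g_2=16$, $g_3=0$, and $F=cz+\zeta(z)$.

\bigskip
{\bf Example 4.} (A vanishing residue.) Let $h_1,h_2,h_3$ be distinct irreducible
factors of $h$, and $Q$ the puncture of $h_3$. Each $X_0(h_j)/h_j$ is a polynomial of
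degree $\delta_0$, so $dh_j/h_j\in V_0$. The form $dh_3/h_3$ has a nonzero residue at
$Q$. The function $u=h_1^{\deg h_2}/h_2^{\deg h_1}$ is $G$-invariant, regular on $C$,
and finite and nonzero at $Q$. For any positive multiple $k$ of $\delta$, we take
$P=h^{k/\delta}X_0(u)/u$. Then $\beta=du/u$ is holomorphic at $Q$.

\section{Borel transform of the conjugacy equation}

By (\ref{split}), finitely many analytic maps $t\mapsto t+t^{n+1}u_n$ bring us to the
case where $\omega_n\in V$ for $n\leq2k$. At each step we take for $u_n$ a fixed
linear function of $\omega_n$. For $X=X_f$, these $u_n$ are polynomials in a jet of
$f$. With $w=1/(kt^k)$, equation (\ref{fol}) now reads
$$dw=-\beta-\gamma(w),\qquad \gamma=\sum_{n\geq1}t^n\omega_{k+n}=A^0+\rho ,$$
where $A^0=\sum_{n=1}^kt^n\omega_{k+n}$ has values in $V$, and $\rho=O(t^{k+1})$.

Choose an index $i_0$ such that $\alpha_{i_0}$ occurs in $\beta$, and let $V'$ be the
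span of the other $\alpha_i$. Thus $V=\C\beta\oplus V'$. We look for a map
$w\mapsto w+\phi(w,s)$, $\phi=\sum_{n\geq1}t^n\phi_n$, which sends the solutions of
$$dw=-\beta-A(w),\qquad A=A^0+A^1,\qquad A^1=\sum_{n>k}t^nA_n,\quad A_n\in V',$$
to those of $dw=-\beta-\gamma$. With $d$ now denoting the differential along $C$, the
condition is
\begin{equation}\label{conj}
d\phi-\beta\,\partial_w\phi-A=A\,\partial_w\phi-\gamma(w+\phi).
\end{equation}

\begin{lem}\label{formal}
Equation (\ref{conj}) has a unique formal solution with holomorphic coefficients,
on $C$ or on any domain onto which $C$ retracts by deformation. It defines a normal
form of $X$ and a fibred conjugacy. For $X=X_f$, each coefficient is a polynomial in
a jet of $f$.
\end{lem}

\begin{proof}
We have $\partial_w=-t^{k+1}\partial_t$. The orders $n\leq k$ say that
$\phi_1,\dots,\phi_k$ are constant. The order $n>k$ reads
$$d\phi_n+(n-k)\phi_{n-k}\,\beta-A_n=\Xi_n,$$
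where $\Xi_n$ involves only unknowns of index less than $n-k$. Since
$H^1(C,\C)=\C\beta\oplus V'$, this determines $A_n$, the additive constant in
$\phi_{n-k}$, and $\phi_n$ up to a constant.

Induction with (\ref{split}) gives $\Xi_n\in\cP_{n+k+\delta_0}\eta$, $A_n\in V_{n+k}$
and $\phi_n\in\cP_{n+k}$. Indeed a constant has to be added to $\phi_{n-k}\in\cP_n$
only if $\beta\in V_{n+k}$, and then $\delta$ divides $n$ and $1\in\cP_n$. So the map
$t\mapsto t(1+kt^k\phi)^{-1/k}$ is fibred. Finally $d_{i_0}$ is a nonzero polynomial.
\end{proof}

From now on $(\phi,A)$ denotes this solution. If $X$ is invariant, only powers of
$t^\delta$ occur in it, and $A$ has values in $V_0$.

Put $\tau=\xi^k$, and let $v\mapsto\hat v$ be the transform
$w^{-\nu}\mapsto\tau^{\nu-1}/\Gamma(\nu)$, so that
$\tau\hat v=B_kv(k^{-1/k}\xi)$. It changes products into convolutions in $\tau$, and
$\partial_w$ into multiplication by $-\tau$. Equation (\ref{conj}) becomes
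\begin{equation}\label{borel}
L_\tau(\hat\phi,\hat A^1)=-\hat\rho-\hat A*(\tau\hat\phi)
-\sum_{m\geq1}\frac1{m!}\big((-\tau)^m\hat\gamma\big)*\hat\phi^{*m},
\end{equation}
where
$$L_\tau(v,\alpha)=dv+\tau v\beta-\alpha .$$

Let $K$ be the complement in $\overline C$ of small open coordinate discs around the
punctures. Let $E$ be the algebra of continuous functions on $K$ which are
holomorphic inside, with the supremum norm $|\cdot|$, which we also use on $E\eta$.
Put $E^1=\{v\in E:dv\in E\eta\}$, with the graph norm. Polynomials are dense in $E$
by the Mergelyan--Bishop theorem \cite{Bi}, since $C\setminus K$ has no relatively
compact component.

\begin{defi}
The \emph{spectrum} $\Sigma$ of $\beta$ is the set of $\tau\neq0$ for which
$L_\tau:E^1\oplus V'\to E\eta$ is not injective. A point $\tau\in\Sigma$ is
\emph{effective} if $e^{\tau F}$ is multivalued on $C$.
\end{defi}

The spectrum does not depend on $K$, since the solutions of a linear differential
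equation extend from $K$ to $C$.

\begin{lem}\label{fredholm}
The set $\Sigma$ is closed and discrete in $\C$. The inverse $L_\tau^{-1}$ is
meromorphic on $\C$, and its nonzero poles are the points of $\Sigma$. For $\tau$ in
a compact set disjoint from $\Sigma$, there is a constant $M$ such that
\begin{equation}\label{est}
|\tau|\,|v|+|\alpha|\leq M\,|L_\tau(v,\alpha)| .
\end{equation}
\end{lem}

\begin{proof}
Write $v=v^0+c/\tau$ with $v^0(s_0)=0$. The operator becomes
$$(v^0,c,\alpha)\mapsto dv^0+c\beta-\alpha+\tau v^0\beta .$$
It is invertible at $\tau=0$, because $H^1(K,\C)=\C\beta\oplus V'$. The last term is
compact by Ascoli's theorem. The analytic Fredholm theorem gives all the claims.
\end{proof}

\begin{prop}\label{fix}
Let $\Omega$ be an open set of the $\xi$-plane, star-shaped about $0$, on which
$\tau\notin\Sigma$ and (\ref{est}) holds with a single constant $M$. Then
$\tau\hat\phi$ and $\tau\hat A$ converge and extend holomorphically to $\Omega$. They
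grow at most exponentially in $|\tau|$ on closed subsectors of any infinite open
sector contained in $\Omega$.

On compact subsets of $\Omega$, the bounds are uniform for $X=X_f$ with $f$ bounded.
If $X$ and $K$ are invariant, it is enough to have (\ref{est}) for $G$-invariant
pairs.
\end{prop}

\begin{proof}
For $\lambda>0$ put
$$\|v\|=\sup\int|v|\,e^{-\lambda|\tau|}\,|d\tau|,\qquad [v]=\|v\|+\|v/\tau\| ,$$
the supremum being over the rays of $\Omega$ issuing from $0$. By Fubini's theorem,
and because $|\tau'|\leq|\tau|$ on the segment $[0,\tau]$,
$$\|u*v\|\leq\|u\|\,\|v\|,\qquad [u*v]\leq\|u\|\,[v].$$
The holomorphic maps $\psi:\Omega\to E\eta$ with $[\psi]<\infty$ vanish at $0$. By the
mean value inequality they form a Banach space and have the stated growth.

Given such a $\psi$, define $(\hat\phi,\hat A^1)=L_\tau^{-1}\psi$. By (\ref{est}), each
of $\|\hat\phi\|$, $[\tau\hat\phi]$, $\|\hat A^1\|$ is at most $M[\psi]$. Let
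$\mathcal N(\psi)$ be the right-hand side of (\ref{borel}). Then
$\mathcal N(0)=-\hat\rho$. On the ball $[\psi]\leq r$, with $Mr\leq1$, the Lipschitz
constant of $\mathcal N$ is at most
$$M\|\hat A^0\|+2M^2r+M\sum_{m\geq1}\frac{[\tau^m\hat\gamma]}{(m-1)!}.$$
Fix $r$ so that also $2M^2r\leq1/4$. As $\gamma$ converges uniformly on $K$ for small
$t$,
$$|\hat\gamma|,\ |\hat A^0|\leq c|\tau|^{1/k-1}e^{c|\tau|},\qquad
|\hat\rho|\leq c|\tau|^{1/k}e^{c|\tau|}.$$
The sum over $m$ is thus at most
$c\int_0^\infty(1+x)x^{1/k-1}e^{(c+1-\lambda)x}dx$. This quantity, $\|\hat A^0\|$ and
$[\hat\rho]$ tend to $0$ as $\lambda\to\infty$. For large $\lambda$, therefore,
$\mathcal N$ is a contraction of the ball.

The Taylor series of its fixed point gives a formal solution of (\ref{conj}), which
is that of Lemma \ref{formal}. The choice of $\lambda$ depends only on $M$ and $c$,
whence the uniformity. In the invariant case $L_\tau$ commutes with $G$, and we work
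with invariant $\psi$.
\end{proof}

Take for $\Omega$ a small disc. Then $\phi$ and $A$ are Gevrey of order $1/k$. By
Lemma \ref{transfer}, the same holds for all normal forms and conjugacies, with
coefficients in $E$. The set $\{t\cdot s:|t|\leq1,\ s\in K\}$ contains a ball. By
Bernstein's inequality, bounds on $K$ for polynomials of degree $n$ therefore give
bounds near the origin, at the cost of a factor $c^n$. This proves the first
assertion of Theorem 1.

\section{Summability for a logarithmic leading term}

We prove Theorem 2. By (a) and (\ref{pole}), $\beta$ has a simple pole with residue
$r_j\neq0$ at each puncture $Q_j$. Choose a coordinate at $Q_j$ in which
$\beta=r_j\,dz/z$, and bound $K$ by circles $|z|=\mathrm{const}$. Then $K$ is
$G$-invariant, and all zeros of $\beta$ are interior to $K$.

\begin{lem}
All but finitely many points of $\Sigma$ lie in $\bigcup_j r_j^{-1}\N$.
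\end{lem}

\begin{proof}
Let $L_\tau(v,\alpha)=0$, with $\tau r_j\notin\N$ for all $j$. Near $Q_j$, write
$v=\sum v_nz^n$. Then $\alpha=\sum(n+\tau r_j)v_nz^n\,dz/z$. So $v$ is meromorphic,
with poles of order bounded independently of $\tau$. Hence $(v,\alpha)$ lies in a
fixed finite-dimensional space. On this space $L_\tau$ is a linear pencil which is
injective for small $\tau\neq0$, hence for all but finitely many $\tau$.
\end{proof}

\begin{lem}
In a closed sector which contains none of the points $1/r_j$, estimate (\ref{est})
holds uniformly for large $|\tau|$. In the first case of (b), this is asserted for
invariant pairs.
\end{lem}

\begin{proof}
Put $\psi=L_\tau(v,\alpha)$. The modulus of $v$ attains its maximum on one of the
boundary circles, say around $Q_j$. At that point its tangential derivative
vanishes, and its derivative with respect to $|z|$ is nonpositive. So $zv'=-mv$
there, with $m\geq0$ real (this is Jack's lemma \cite{Ja}). Hence
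$\psi+\alpha=(\tau r_j-m)v\,dz/z$ at that point. In the sector, the distance from
$\tau r_j$ to $\R_+$ is at least a fixed multiple of $|\tau|$, and so
$$|\tau|\,|v|\leq c(|\psi|+|\alpha|).$$

Next, restriction to the divisor of zeros of $\beta$, counted with multiplicities,
is injective on $V'$. This is the second case of (b). In the first case we need it
only on $V'\cap V_0$. There, if $\alpha/\beta$ is holomorphic on $C$, it is
holomorphic on $\overline C$, hence constant, and $\alpha=0$. On this divisor,
$\alpha$ agrees with $dv-\psi$. Cauchy's inequalities give
$$|\alpha|\leq c(|\psi|+|v|).$$
For large $|\tau|$, the two inequalities imply (\ref{est}).
\end{proof}

By these two lemmas and Lemma \ref{fredholm}, for all but finitely many $\theta$,
Proposition \ref{fix} applies to the union of a small disc and a narrow infinite
sector around $\theta$. So $A$ and $\phi$ are $k$-summable, the latter with
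coefficients in $E$, for arbitrarily large $K$. Lemma \ref{transfer} completes the
proof of Theorem 2.

\begin{rmk}
Let $h$ be homogeneous. Condition (b) can be tested on each eigenspace $V_n$ of $G$.
We have just seen that it holds on $V_0$. The other $V_n$ have dimension $\delta-2$,
as one sees by reducing the Poincar\'e polynomial $(1+T+\dots+T^{\delta-2})^2$ modulo
$T^\delta-1$. After homogenization by $h$, each is a space of binary forms, and no
nonzero element of it vanishes on $\delta-2$ generic lines. As $P_0$ is an arbitrary
form of degree $\delta-2$, conditions (a) and (b) hold for generic $P_0$.
\end{rmk}

\section{Singularities of the Borel transform}\label{sing}

Fix $P$. Let $\cB$ be $\cB_N$, or $\cB_N^G$ if $\delta$ divides $k$, with $N>k$. Let
$H_f(\xi)$ be the germ $\tau\hat A$ attached to $X_f$.

\begin{lem}\label{dicho}
Let $\Omega$ be a convex open neighbourhood of $0$. Suppose that $H_f$ extends to a
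bounded holomorphic function on $\Omega$ for a nonmeagre set of $f\in\cB$. Then for
all $f_1,f_2\in\cB$, every Taylor coefficient of
$H_{\epsilon_1f_1+\epsilon_2f_2}$ at $\epsilon_1=\epsilon_2=0$ extends
holomorphically to $\Omega$.
\end{lem}

\begin{proof}
The set of $f$ for which $H_f$ extends with a given bound is closed, by Montel's
theorem. So one of these sets contains a ball, with centre $f_0$ say. Consider
$H_{\epsilon_0f_0+\epsilon_1f_1+\epsilon_2f_2}(\xi)$. By Lemma \ref{formal} and
Proposition \ref{fix}, it is holomorphic on $D\times\C^3$ for a small disc $D$. By
Vitali's theorem, it is holomorphic and bounded on the product of $\Omega$ with a
neighbourhood of $(1,0,0)$.

Let $H_m(\xi)$, $m\in\N^3$, be its Taylor coefficients at $(1,0,0)$. The subharmonic
functions $|m|^{-1}\log|H_m|$ are uniformly bounded above on $\Omega$, and tend to
$-\infty$ locally uniformly on $D$. By the two-constants theorem, they do so locally
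uniformly on $\Omega$. So the function is holomorphic on $\Omega\times\C^3$.
\end{proof}

\begin{prop}\label{generic}
For generic $f\in\cB_N$, the germ $H_f$ cannot be continued along any closed segment
$[0,\xi_0]$ such that $\tau_0=\xi_0^k$ is an effective point of $\Sigma$. If there is
such a point, the Gevrey order of the normal forms is thus exactly $1/k$.
\end{prop}

\begin{proof}
The leading Laurent coefficient of $L_\tau^{-1}$ at $\tau_0$ is a nonzero operator
with values in $\ker L_{\tau_0}$. By density, it is nonzero on some
$\alpha\in\cP_{n+k+\delta_0}\eta$. Multiplying by a power of $h$, we can take $n$ as
large as we like. A nonzero element of $\ker L_{\tau_0}$ has a nonzero component in
$V'$, since $e^{-\tau_0F}$ is multivalued. So the $V'$-component of
$L_\tau^{-1}\alpha$ has a pole at $\tau_0$.

For $\gamma=\epsilon t^n\alpha$, equation (\ref{borel}) gives
$$\partial_\epsilon(\hat\phi,\hat A)|_{\epsilon=0}=-\widehat{t^n}\,L_\tau^{-1}\alpha .$$
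Apply Lemma \ref{dicho} to the $1/j$-neighbourhoods, $j\geq1$, of the countably many
segments. The last assertion follows from Lemma \ref{transfer}.
\end{proof}

If the periods of $\beta$ do not lie on a real line through $0$, every point of
$\Sigma$ is effective. This is so in Examples 1 and 2, where the group of periods is
stable under multiplication by $e^{2\pi i/\delta}\notin\R$. It is also so in
Example 3 for large $|c|$. For Examples 2 and 3 we use the following criterion, which
involves an integral of the kind used in \cite{CS}.

\begin{lem}\label{elliptic}
In Examples 2 and 3, take $a_{i_0}=xy$ and $a_{i_0}=x^2y^2$ respectively. Suppose
that the periods of $\beta$ do not lie on a real line. Then every zero $\tau\neq0$ of
$I(\tau)=\Res_{z=0}e^{\tau F(z)}dz$ belongs to $\Sigma$.
\end{lem}

\begin{proof}
The lattice $\Lambda$ multiplies $e^{\tau F}$ by a nontrivial character $\chi$. All
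residues of $e^{\tau F}dz$ vanish, so it has a primitive $Y$ on $\C\setminus\Lambda$.
The constants $Y(z+\omega)-\chi(\omega)Y(z)$ form a cocycle of $\Lambda$. It is a
coboundary, because $\Lambda$ is abelian and $\chi\neq1$. After adding a constant to
$Y$, the function $v=e^{-\tau F}Y$ is periodic. On $C$ it satisfies
$dv+\tau v\beta=\eta\in V'$.
\end{proof}

{\bf Example 1.} (The cusp.) We show that $\Sigma$ is infinite. Near the puncture
$Q$, the function $F$ is meromorphic with a simple pole. Put
$$v_\tau(x,y)=\Res_{(x',y')=Q}\ e^{-\tau F(x',y')}\,
\frac{y'^p-y^p}{(y'-y)(x'-x)}\,\frac{dx'}{p\,y'^{p-1}} .$$
The kernel is regular on $C\times C$ off the diagonal, where it has residue $1$. So
$v_\tau$ is holomorphic on $C$. Near $Q$, the sum $v_\tau+e^{-\tau F}$ is an integral
over a fixed circle, and is meromorphic with a pole of bounded order.

For large $m$, let $\mathcal L$ be the space of regular functions on $C$ with a pole
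of order at most $m$. For $\tau\neq0$ we have $v_\tau\notin\mathcal L$, and $L_\tau$
maps $\C v_\tau\oplus\mathcal L\oplus V'$ to the space of forms with a pole of order
at most $m+2$. By Riemann--Roch, both spaces have dimension $m+1+\mu/2$. Use values
at suitable points of $C$ as coordinates on the target, and let $\Delta(\tau)$ be the
determinant. Its nonzero roots lie in $\Sigma$, so $\Delta\not\equiv0$.

Expand $\Delta$ along the column of $v_\tau$, and remove the powers of $\tau$ by the
identity $\tau\Res(e^{-\tau F}r\beta)=\Res(e^{-\tau F}dr)$. We obtain
$\Delta=\Res_Q(e^{-\tau F}r\beta)$ for a rational function $r$ on $\overline C$. If
$r=\sum_jc_jF^j$ near $Q$, then
$$\Delta(\tau)=-\sum_{j\geq0}c_{-j-1}\frac{(-\tau)^j}{j!}.$$
This function has exponential type. If it had finitely many zeros, it would be a
polynomial times an exponential, and $r$ would be a nonconstant rational function of
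$F$. Then $F$ would be algebraic and the periods of $\beta$ would vanish, which is
false.

\bigskip
{\bf Example 2.} (Three lines.) With $a=9c\tau$, the expansion
$\zeta=1/z-g_3z^5/140+\cdots$ gives $I/a=1-g_3a^6/(140\cdot6!)+\cdots$. This is an even
nonconstant entire function of exponential type, so it has a zero. Hence
$\Sigma\neq\emptyset$.

\bigskip
{\bf Example 4.} (A vanishing residue.) We show by a second variation that the
Gevrey order is exactly $1/k$ for generic $f\in\cB_N^G$. Let $\alpha\in V_0$ have
residue $1$ at $Q$. Take
$$\gamma=v(w)(\epsilon_1u\beta+\epsilon_2\alpha),\qquad v=w^{-\nu},$$
where $k\nu$ is a large multiple of $\delta$. By induction, $d\phi_n$ has at most a
simple pole at $Q$, so $\phi_n$ is holomorphic there. Taking residues in (\ref{conj}),
we get
$$\Res_QA=\epsilon_2\,\frac{v(w+\phi(w,Q))}{1+\partial_w\phi(w,Q)} .$$
By (\ref{conj}) again, the coefficient of $\epsilon_1$ in $\phi$ is $u\,\chi(w)$, where
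$\chi-\chi'=-v$, that is, $\chi=-\sum_{j\geq0}v^{(j)}$. The coefficient of
$\epsilon_1\epsilon_2$ in $\Res_QA$ is therefore
$$u(Q)(v'\chi-v\chi')=-u(Q)\sum_{j\geq1}(-1)^j\,j\,
\frac{\Gamma(\nu+j)}{\Gamma(\nu)}\,w^{-2\nu-j-1}.$$
Its Borel transform has radius of convergence $1$. Lemma \ref{dicho}, applied to the
disc $|\xi|<2$, gives the claim.

\bigskip
\noindent\textit{End of the proof of Theorem 1.} Up to scaling the coordinates, an
irreducible $h$ is covered by Example 1 and Proposition \ref{generic}. Example 4
covers three branches or more.

If $h$ has two branches and $\mu\geq2$, then $\overline C$ has positive genus. Take
$k$ a multiple of $\delta$, and $\beta$ the multiple of $dh_1/h_1$ with residues $1$
and $-1$. Write $\beta=dz/z$ near the first puncture. For every large integer $m$, the
nonzero functional $\psi\mapsto\oint z^m\psi$ vanishes on the image of $L_m$, so
$m\in\Sigma$. One of $m$, $m+1$ is effective, since otherwise $e^F$ would be a rational
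function of degree one on $\overline C$. Proposition \ref{generic} applies. \qed

\section{Holonomy around a puncture and obstruction to summability}

Let $g(t)=t+2\pi i\,rt^{N+1}+\cdots$, $r\neq0$, be an analytic germ. The directions
with $\re(rt^N)\geq0$ form $N$ closed arcs of length $\pi/N$, which we call the
\emph{arcs of $g$}. Each joins an attracting direction to a repelling one. Every closed
arc of length $3\pi/N$ contains one of them.

\begin{defi}
The germ $g$ is \emph{trivial over} one of its arcs $J$ if, on an open sector
containing the directions of $J$, there is a holomorphic function
$\Psi\sim-1/(Nrt^N)$ with $\Psi\circ g=\Psi+2\pi i$.
\end{defi}

We recall from the \'Ecalle--Voronin theory \cite[\S21]{IY} that a function with these
two properties, a Fatou coordinate, exists around each attracting or repelling
direction and is unique up to a constant. So $g$ is trivial over $J$ exactly when the
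transition map between the Fatou coordinates at the two ends of $J$ is a translation.
For fixed $N$, the transition maps can be chosen to depend continuously on $g$. Hence
triviality is a closed condition.

Let $Q$ be a puncture and $z$ a coordinate at $Q$, defined near $|z|\leq1$, in which
$G$ acts by rotations. From now on $g$ is the holonomy of (\ref{fol}) along $|z|=1$,
based at the point $s_0$ where $z=1$.

\begin{lem}\label{abel}
If $A$ is $k$-summable in some direction, then $A$ and $\phi(\cdot,s_0)$ are
$k$-summable in a common direction.
\end{lem}

\begin{proof}
Take a loop $\ell$ at $s_0$ with $\varpi=-\int_\ell\beta\neq0$. Moving the direction
$\theta$ slightly, and reversing $\ell$ if necessary, we get
$\re(\varpi e^{ik\theta})>0$. The holonomies along $\ell$ of $dw=-\beta-A$ and of
$dw=-\beta-\gamma$ are $w+\varpi+\chi(w)$ and $w+\varpi+\chi_0(w)$. Here $\chi=O(t)$ is
$k$-summable in the direction $\theta$, $\chi_0$ converges, and
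$\chi-\chi_0=O(t^{k+1})$. At $s_0$ we have
$$\phi(w+\varpi+\chi)-\phi(w)=\chi_0(w+\phi)-\chi(w).$$
This determines $\phi=O(t)$, the order $n+k$ giving $\phi_n$. For
$\psi=(e^{-\varpi\tau}-1)\hat\phi$, the equation becomes
$$\psi=\hat\chi_0-\hat\chi+\sum_{m\geq1}\frac1{m!}\Big(
\big((-\tau)^m\hat\chi_0\big)*\hat\phi^{*m}
-\hat\chi^{*m}*\big((-\tau)^me^{-\varpi\tau}\hat\phi\big)\Big).$$

Use the norms of Proposition \ref{fix} on the union of a small disc and a narrow
sector around $\theta$. For a constant $M$ independent of $\lambda$,
$$\|\hat\phi\|\leq M[\psi],\qquad
[\tau^me^{-\varpi\tau}\hat\phi]\leq m!\,M^m[\psi]\quad(m\geq1).$$
On the ball $M[\psi]\leq1$, the right-hand side of the equation has Lipschitz constant
at most
$$M\sum_{m\geq1}\frac{[\tau^m\hat\chi_0]}{(m-1)!}+\sum_{m\geq1}(M\|\hat\chi\|)^m .$$
This constant and $[\hat\chi_0-\hat\chi]$ tend to $0$ as $\lambda\to\infty$. The
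contraction principle gives the result.
\end{proof}

\begin{prop}\label{obstruction}
Suppose that $N\geq3k$, and that $\beta$ and the coefficients of $A$ have at most a
simple pole at $Q$. If $A$ is $k$-summable in some direction, then $g$ is trivial over
one of its arcs.
\end{prop}

\begin{proof}
By Lemma \ref{abel}, $A$ and $\phi(\cdot,s_0)$ have sums on a sector $S$ of opening
greater than $\pi/k\geq3\pi/N$. It contains an arc $J$ of $g$. Let $\tilde g$ be the
holonomy of the summed normal form along $|z|=1$. Since summation commutes with
holonomy and composition, $\tilde g$ is conjugate to $g$ by a sectorial map tangent to
the identity. It is therefore enough to construct $\Psi$ for $\tilde g$.

By the hypothesis on the poles, the summed normal form reads $z\,dt/dz=Z(t,z)$, with
$Z$ holomorphic on $S\times\{|z|\leq1\}$, \emph{including $z=0$}. It has a uniform
asymptotic expansion $\sum t^{n+1}Z_n(z)$. The substitution
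$t\mapsto t+t^{n+1}u(z)$, with $zu'=Z_n-Z_n(0)$ and $u(1)=0$, makes $Z_n$ constant and
leaves $\tilde g$ unchanged. After finitely many such steps,
$Z=\vartheta(t)+O(t^{3N+1})$ with $\vartheta$ a polynomial. Comparing holonomies, we
find $\vartheta=rt^{N+1}+\cdots$. In the variable
$T=\int dt/\vartheta\sim-1/(Nrt^N)$, and with $z=e^l$, the equation is
$$\frac{dT}{dl}=1+O(T^{-2}).$$
This holds uniformly for $\re l\leq0$, on a region $|\arg(-T-c)|<\pi/2+2\varepsilon$.

Let $T_0$ satisfy $|\arg(-T_0-c')|<\pi/2+\varepsilon$, with $c'$ much larger than $c$.
Translation to the left preserves this region, and
$\int_0^\infty|T_0-x|^{-2}dx=O(1/|T_0|)$. So the solution with $T(0)=T_0$ exists on the
half-strip $\re l\leq0$, $0\leq\mathrm{Im}\,l\leq2\pi$. As $\re l\to-\infty$, the
difference $T(l)-l$ tends to a limit $\Psi(T_0)=T_0+O(1/T_0)$. This limit is holomorphic
in $T_0$ and independent of $\mathrm{Im}\,l$. Computing it on the upper side of the
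half-strip gives $\Psi(T_0)=\Psi(\tilde g(T_0))-2\pi i$.
\end{proof}

An analytic perturbation, on the other hand, can have poles of any order at $Q$.

\begin{prop}\label{nontrivial}
Let $h$ have at least two branches, and let $\cB$ be one of the spaces of Section
\ref{sing}. Let $\mathcal U\subset\cB$ be an open set on which the order $N$ of $g$ is
a fixed multiple of $\delta$. The set of $f\in\mathcal U$ for which $g$ is trivial
over some arc is nowhere dense.
\end{prop}

\begin{proof}
Locally the arcs can be labelled continuously, and triviality over each is a closed
condition. So suppose that $g$ is trivial over the arc $J$ for all $f$ near $f_0$. Let
$\Psi$ be the corresponding function for $f_0$.

Let $\alpha$ be a polynomial form on $C$ which is an eigenvector of $G$, and is
invariant if $\cB$ is an invariant space. For all large $n$ in a class modulo $\delta$,
adding $\epsilon t^{n+1}\alpha$ to (\ref{fol}) is a perturbation in $\cB$. In the
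coordinate $T=\Psi(t)$, the perturbed holonomy is
$g_\epsilon(T)=T+2\pi i+\epsilon v(T,\epsilon)$, with $v=O(T^{-2})$ when $n\geq3N$. On a
left half-plane, its two Fatou coordinates are
$\lim_{j\to\pm\infty}(g_\epsilon^j(T)-2\pi ij)$. Their difference is constant by
assumption and tends to $0$ as $\re T\to-\infty$, so it vanishes. Differentiating at
$\epsilon=0$, we get $\sum_{j\in\Z}v(T+2\pi ij,0)=0$. Hence, for large $c$,
\begin{equation}\label{fourier}
\int_{\re T=-c}v(T,0)\,e^{-\delta T}\,dT=0 .
\end{equation}

Extend $\Psi$ to a function $\Psi(t,z)$, $|z|=1$, by requiring $\Psi-\log z$ to be
constant along the leaves of $X_{f_0}$. It is single-valued in $z$, and
$\Psi\sim-1/(Nrt^N)$ uniformly. Along the perturbed leaves,
$d(\Psi-\log z)=\epsilon\,t^{n+1}\partial_t\Psi\,\alpha$. Thus $v(T,0)$ is the integral
of $t^{n+1}\partial_t\Psi\,\alpha$ over one turn of the leaf $\Psi=T+\log z$. Insert this
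in (\ref{fourier}), exchange the integrals, and take $t$ as variable for fixed $z$. We
obtain
\begin{equation}\label{moments}
\int_\Gamma t^{n+1}m(t)\,dt=0,\qquad
m(t)=\oint_{|z|=1}z^\delta e^{-\delta\Psi(t,z)}(\partial_t\Psi)^2\,\alpha .
\end{equation}
Here $\Gamma$ is the boundary of a small sector $S'$ slightly wider than $J$. The
deformation of the path to $\Gamma$ is allowed because $e^{-\delta\Psi}$ and
$t^{n+1}(\partial_t\Psi)^2$ are bounded between the two paths.

On the sides of $S'$ we have $|m(t)|\leq c_1e^{-c_2|t|^{-N}}$. As $N\geq\delta$, the
function $t^\delta$ is a coordinate on $S'$. In this coordinate, (\ref{moments}) says
that for some $n_0$ the function $t^{n_0}m$, which is continuous on $\Gamma$, has all
its moments zero. It is therefore the boundary value of a bounded holomorphic function
on $S'$. That function agrees with $t^{n_0}m$ on a boundary arc, hence on $S'$. So
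$t^{n_0}m$ is bounded on a sector of opening greater than $\pi/N$, and exponentially
small of order $N$ on its sides. By the Phragm\'en--Lindel\"of principle, $m=0$.

Fix a small $t\in S'$. The function $z^\delta e^{-\delta\Psi}(\partial_t\Psi)^2$ of $z$
is then orthogonal to all the forms $\alpha$ considered. In the invariant case this
function is $G$-invariant. Indeed, by uniqueness of Fatou coordinates, an element of
$G$ changes $\Psi$ by a constant, which is zero because $G$ is finite. So in both cases
the function is orthogonal to all polynomial forms. Since there is a puncture on each
side of the circle $|z|=1$, Runge's theorem shows that these forms are dense among
continuous forms on it. So $\partial_t\Psi=0$, a contradiction.
\end{proof}

\noindent\textit{Proof of Theorem 3.} For the first assertion, take Example 4 and
$\cB=\cB_{3k}^G$. Then $\beta$ and $A$ have values in $V_0$. As $\beta$ is holomorphic
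at $Q$,
$$g(t)=t+2\pi i\,(\Res_Q\omega_{3k})\,t^{3k+1}+\cdots,$$
so $N=3k$ on a dense open subset of $\cB$.

For the second, take Example 2, $\cB=\cB_2$, and the puncture $Q$ of the branch $x=0$.
By (\ref{pole}), all four forms $\alpha_i$ have at most a simple pole at $Q$, the form
$\omega_1=\beta$ is holomorphic there, and $\omega_2$ has no residue. So
$g=t+O(t^4)$. The coefficient of $t^4$ is $2\pi i\Res_Q\omega_3$ plus a function of
$\omega_1,\omega_2$, and $\Res_Q(y^4\eta)\neq0$. Again $N=3=3k$ on a dense open set.

In both cases, for generic $f$, the Gevrey order of $A$ is exactly $1/k$ (Section
\ref{sing}), and $g$ is trivial over none of its arcs (Proposition \ref{nontrivial}).
Suppose that a prenormal form of $X_f$ is $\kappa$-summable in a direction $\theta$. By
Lemma \ref{transfer}, so is $A$. The Gevrey order forces $\kappa\leq k$. By Lemma
\ref{tauber}, $A$ is $k$-summable in the direction $\theta$. This contradicts
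Proposition \ref{obstruction}. \qed

\section{Infinitely many singular directions}

We return to Example 3, with $a_{i_0}=x^2y^2$ and $f\in\cB_5$. Then $A^0=0$, and the
normal form of Lemma \ref{formal} has $d_{i_0}=4$. It is the only one with $d_{i_0}$
constant, by Lemma \ref{transfer}: the only series $t\,u(t^4)$, $u(0)=1$, which
preserves $t^3\partial_t$ is the identity.

\begin{prop}\label{zeros}
If $c^2$ is purely imaginary and of large modulus, the zeros of
$I(\tau)=\Res_{z=0}e^{\tau(cz+\zeta(z))}dz$ have infinitely many arguments.
\end{prop}

\begin{proof}
We have $\zeta(z)=1/z-\frac4{15}z^3+O(z^7)$. Put $z=\sigma/\sqrt c$,
$\lambda=\tau\sqrt c$ and $\epsilon=-4/(15c^2)$. Up to a constant factor,
$$I=\oint e^{\lambda\Theta(\sigma)}d\sigma,\qquad
\Theta=\sigma+\sigma^{-1}+\epsilon\sigma^3+O(\epsilon^2),$$
where $\Theta$ is odd and holomorphic on a fixed annulus around the unit circle. It has
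two simple critical points $\pm\sigma_0$ there, with
$\sigma_0=1-\frac32\epsilon+O(\epsilon^2)$. Put $\Theta_j=\Theta^{(j)}(\sigma_0)$. Modulo
$\epsilon^2$,
$$\Theta_0=2+\epsilon,\quad\Theta_2=2+15\epsilon,\quad
\Theta_3=-6-30\epsilon,\quad\Theta_4=24+180\epsilon .$$

For $\epsilon=0$ and $\arg\lambda=\pi/2$, take a contour which crosses $\pm1$ along the
lines of steepest descent, and which lies outside the unit circle in the upper
half-plane and inside it in the lower one. On it, $\re(\lambda\Theta)<0$ except at
$\pm1$. A small deformation of this contour serves for small $\epsilon$ and for
$\arg\lambda$ in a fixed neighbourhood of $\pi/2$. The saddle point method gives
$$\sqrt\lambda\,I=c_+e^{\lambda\Theta_0}\Big(1+\frac{c_1}\lambda+O(\lambda^{-2})\Big)
+c_-e^{-\lambda\Theta_0}\Big(1-\frac{c_1}\lambda+O(\lambda^{-2})\Big),$$
where $c_-^2=-c_+^2\neq0$ because $\Theta$ is odd, and
$$c_1=\frac{\Theta_4}{8\Theta_2^2}-\frac{5\Theta_3^2}{24\Theta_2^3}
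=-\frac3{16}+\frac{195}{32}\epsilon+O(\epsilon^2).$$
By Rouch\'e's theorem there is, for each large integer $j$, a zero $\lambda_j$ with
$$\lambda_j\Theta_0=iy_j\Big(1+\frac{c_1\Theta_0}{y_j^2}+O(j^{-3})\Big),\qquad
y_j=\pi\Big(j\pm\frac14\Big),$$
the sign being fixed. Now $c_1\Theta_0=-\frac38+12\epsilon+O(\epsilon^2)$ is not real
when $\epsilon$ is small, nonzero and purely imaginary. So the arguments of the
$\lambda_j$ converge, and differ from their limit for large $j$.
\end{proof}

By Lemma \ref{elliptic}, these zeros are effective points of $\Sigma$. By Proposition
\ref{generic}, for generic $f$ there are infinitely many rays along which $B_2A$ cannot
be continued. The same then holds for one component of $A$. By Lemma \ref{tauber}, the
corresponding $d_i$ is not multisummable. This proves Theorem 4.

\bigskip
We end with three comments.

\medskip
i) Example 4 shows that hypothesis (a) cannot be removed from Theorem 2. If $h$ has
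exactly three branches, $V_0$ has dimension $2$, and the normal form of this example
contains a single divergent series. That series is itself summable at no level and in
no direction.

\medskip
ii) For every $X$, Proposition \ref{fix} applied to bounded sets shows that $B_kA$
continues along all rays but countably many. In Theorem 3, what fails along those rays
is therefore the growth condition, or its uniformity in a sector.

\medskip
iii) Two questions are not decided here. The first is summability when $h$ has one or
two branches, outside the cases of \cite{CS} and of Theorem 2. The second is whether
every normal form is multisummable outside a countable set of directions.

\end{document}
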